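# Least-squares reconstruction of nonlinearly encrypted signals: the exact overlap and a one-step phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unit vector in $\mathbb R^N$ is encrypted by $M\approx\mu N$ independent isotropic Gaussian fields, $\mu>1$, observed in Gaussian noise of variance $\gamma$, and reconstructed by least squares on the sphere. Fyodorov computed the overlap between signal and estimator by the replica method. We prove his variational principle and solve it for all linear-quadratic encryptions. The solution differs from the predicted one. The predicted overlap is always an upper bound, and it is exact in the replica-symmetric region. It is strictly too large in a region where replica symmetry is broken in one step, and we give the equations that replace it there. For purely quadratic encryption the predicted curve is exact at all noise levels if and only if $\mu\ge(3+\sqrt{13})/2$. The threshold $\gamma_c=\mu-\frac12$ and the critical exponent $3/4$ are correct for every $\mu>1$.

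## 1 Introduction

We study the encryption model of Fyodorov [1]. The signal is a fixed point $\mathbf s$ of the unit sphere $S^{N-1}$. The key is a family of independent centred Gaussian fields $V_1,\dots,V_M$ with
$$\mathbb E\,V_k(\mathbf x)V_k(\mathbf x')=\Phi(\mathbf x\cdot\mathbf x').$$
Here $\Phi\not\equiv0$ is a power series with non-negative coefficients, $\Phi(0)=0$, and radius of convergence greater than one. The sphere of radius $R\sqrt N$ used in [1] reduces to this case on replacing $\Phi(u)$ by $\Phi(R^2u)$.

The recipient knows the key and observes $z_k=V_k(\mathbf s)+b_k$, with independent centred Gaussian noise of variance $\gamma>0$. The estimator $\hat{\mathbf x}$ is any minimiser on the sphere of
$$\mathcal H(\mathbf x)=\sum_{k=1}^M\big(z_k-V_k(\mathbf x)\big)^2,$$
and its quality is the overlap $p_N=\hat{\mathbf x}\cdot\mathbf s$. We let $N\to\infty$ with $M/N\to\mu>1$.

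Two predictions were made in [1]. The first is a variational principle for the limit of $p_N$. The second is its solution, which is replica-symmetric (RS) up to the de Almeida–Thouless (AT) boundary and has full replica symmetry breaking beyond it. One-step solutions were reported not to occur.

Later work has concerned related problems. The linear model without a signal was analysed with random matrices [2]. The Bayesian version was studied by replicas in [3], where the curve of [1] is quoted for least squares. For quadratic equations without a signal and with $M<N$, Urbani found full replica symmetry breaking, also by replicas [4]. Montanari and Subag determined the cost that Lipschitz algorithms can reach in such underdetermined systems [5, 6]. Parisi formulas have recently been proved for the spherical perceptron with a bounded potential of linear patterns [7] and for non-convex Gaussian spherical models [8]. None of these results determines $p_N$ for a nonlinear key.

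We show that the first prediction is correct and that the second must be amended.

### 1.1 Main results

Call a function on an interval *admissible* if it is continuous, strictly positive, non-increasing and concave. For $|p|<1$ and $L$ admissible on $[p^2,1]$, put
$$K(q)=1+L(q)\Phi'(q)+\int_q^1L\Phi'',\qquad A(p)=\gamma+\Phi(1)-2\Phi(p)+\Phi(p^2),$$
$$\mathcal E_p[L]=\mu\left[\frac{A(p)}{K(p^2)}+\int_{p^2}^1\frac{\Phi'(q)}{K(q)}\,dq\right]-\int_{p^2}^1\frac{dq}{L(q)}.\tag1$$
The right derivative $w=-L'$ is non-negative and non-decreasing. With $v=L(1)$ and $w_s=w$, (1) is the functional of Proposition 1 in [1].

**Proposition 1.** *The functional $\mathcal E_p$ has a unique maximiser $L_p$. The function $E(p)=\mathcal E_p[L_p]$ extends continuously to $[-1,1]$, and*
$$\sup_{|p|\le1}\Big|\frac1N\min_{\mathbf x\cdot\mathbf s=p}\mathcal H(\mathbf x)-E(p)\Big|\to0\quad\text{in probability.}$$
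*Hence the distance from $p_N$ to the set of minimisers of $E$ tends to zero in probability. These minimisers lie in $(-1,1)$. They are non-negative unless $\Phi$ is even, and positive if $\Phi'(0)>0$.*

#### 1.1.1 The linear-quadratic family

Let $\Phi(u)=c_1u+\frac12c_2u^2$. For $0<p\le1$ and $p^2\le q\le1$ define
$$\Gamma(p,q)=\mu\,\frac{\Phi'(p)^2}{p^2}\,\frac{q-p^2}{\Phi'(q)}-\Phi(1)+2\Phi(p)-\Phi(q).\tag2$$
We will see that $\Gamma_*(p)=\max_q\Gamma(p,q)$ is strictly decreasing and that the maximum is attained at a single $q$. Let $p_F$ solve $\Gamma_*(p_F)=\gamma$, with maximising point $q_F$. Set $p_F=0$ if there is no solution.

The number $p_F$ is the prediction of Proposition 2 in [1]. The case $q_F=1$ is its RS solution. If $q_F<1$, then $\Gamma=\gamma$ and $\partial_q\Gamma=0$ are its two equations for full breaking, with $Q=1-q_F$.

The alternative is a *one-step system* for $(p,q_0,\lambda)$. Put $\theta_0=\mu\Phi'(p)/p$ and
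$$\hat L(q)=1-\lambda(q-q_0),\qquad \hat K(q)=\theta_0-\lambda\big(\Phi(q)-\Phi(q_0)\big),$$
$$f(q)=\frac1{\hat L(q)}-\frac{c_2(q_0-p^2)}{\Phi'(q_0)}-\frac{\mu\,\Phi'(q)\big(\Phi'(q)+\Phi'(q_0)\big)}{2\theta_0\hat K(q)}.\tag3$$
The system is
$$\Gamma(p,q_0)=\gamma,\qquad f(1)=0,\qquad\int_{q_0}^1(q-q_0)f(q)\,dq=0,\tag4$$
subject to $0<p<\sqrt{q_0}<1$, $0<\lambda<1/(1-q_0)$ and $f(q_0)>0$.

Finally, let $y_*$ be the unique root in $(0,\mu^{-1/3})$ of
$$2-9\mu y^2+8\mu y^3-\mu^2y^6=0,\tag5$$
and let $X(p)=p\Phi'(1)/(\mu\Phi'(p))$.

**Proposition 2.** *For every linear-quadratic key, $p_N$ (or $|p_N|$ if $c_1=0$) converges in probability to a constant $p_\infty$ with the following properties.*

*(a) $p_\infty\le p_F$, and $p_\infty>0$ whenever $p_F>0$.*

*(b) If $q_F=1$, then $p_\infty=p_F$ and $L_{p_\infty}$ is constant.*

*(c) If $p_\infty>0$, there are $p_\infty^2<q_0\le q_1\le1$ such that $w=-L_{p_\infty}'$ vanishes below $q_0$, is continuous and strictly increasing on $[q_0,q_1)$, and is constant on $[q_1,1)$.*

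*(d) If the one-step system has a solution, that solution is unique and $p_\infty=p<p_F$. Otherwise $p_\infty=p_F$.*

*(e) Suppose $q_F<1$. If $X(p_F)\le y_*$, then $p_\infty=p_F$. If $X(p_F)\Phi'(q_F)/\Phi'(1)\ge y_*$, then $p_\infty<p_F$.*

Part (d) determines $p_\infty$ for all values of the parameters. Part (e) gives a sharp test for the predicted curve as a whole.

**Corollary.** *Suppose the set $\{p:\partial_q\Gamma(p,1)<0\}$, where replica symmetry is predicted to break, is non-empty. Let $p_1$ be its supremum. Then $p_\infty=p_F$ for all $\gamma$ if and only if $X(p_1)\le y_*$.*

For $\Phi(u)=u^2/2$ put $\gamma_{AT}=(\mu-1)^2/\mu$ and $\gamma_c=\mu-\frac12$. The prediction is $p_F^2=1-\gamma/(\mu-1)$ for $\gamma\le\gamma_{AT}$, and $p_F=0$ for $\gamma\ge\gamma_c$. In between,
$$p_F^2=\frac{q_F^3}{\mu},\qquad\gamma=\gamma_c-\frac32q_F^2+\frac{q_F^3}{\mu}.\tag6$$

**Proposition 3.** *Let $\Phi(u)=u^2/2$ and $\mu_*=(3+\sqrt{13})/2$.*

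*(a) For every $\mu>1$, $p_\infty>0$ if and only if $\gamma<\gamma_c$. Moreover $p_\infty=p_F$ in a neighbourhood of $\gamma_c$, so that*
$$p_\infty\sim\mu^{-1/2}\big(\tfrac23(\gamma_c-\gamma)\big)^{3/4}\qquad(\gamma\uparrow\gamma_c).$$

*(b) If $\mu\ge\mu_*$, then $p_\infty=p_F$ for all $\gamma$.*

*(c) If $1<\mu<\mu_*$, then $p_\infty<p_F$, and $p_\infty$ is given by (4), throughout the non-empty interval*
$$\gamma_{AT}<\gamma\le\gamma_c-\tfrac32\mu^2y_*^2+\mu^2y_*^3.$$

For $\mu=2$ the left side of (5) is negative at $y=0.42$, so $y_*<0.42$. The closed formula given in [1] for quadratic encryption with $\mu=2$ therefore overestimates the overlap for all $\frac12<\gamma\le0.73$. The curve plotted there for $c_1=1$, $c_2=8$, $\mu=2$ also fails in an interval, because $\partial_q\Gamma(\frac12,1)<0$ and $X(\frac12)=0.45$.

#### 1.1.2 Remarks on the method

The equations of [1] express stationarity and marginal stability at the single point $q_0$. They do not guarantee that the resulting function $w$ is non-decreasing. Equation (5) marks where that property is lost.

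Section 2 establishes the formula for the minimal cost, which serves as a tool. Its lower bound adapts Mourrat's contact-point argument [9], in the Poissonised form used for the perceptron in [7]. For a quadratic loss, a convexity property lets us dispense with synchronisation of overlaps. The upper bound follows the Aizenman–Sims–Starr scheme [10], with the removal of a coordinate treated as one more linear equation. Both bounds rely on Panchenko's ultrametricity theorem [11, 12].

The main work is in Section 3. The functional (1) is a difference of convex functionals of $L$, but it turns out to be strictly concave in $1/L$. The resulting optimality conditions resemble those of the Gaussian spherical model [13, 14]. Counting sign changes to limit the number of gaps is an idea from [14], and mixed continuous and one-step phases are known from [15]. The local slope test at an AT boundary is standard in physics [16], and the expression for $w$ on its continuous part appears in [4]. Here a monotone quantity turns the local test into a global classification.

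Two questions are left open. For general $\Phi$ we do not prove that the non-negative minimiser of $E$ is unique. For the linear-quadratic family we characterise the set $\{\gamma:p_\infty<p_F\}$ by (4), but do not prove that it is a single interval.

## 2 Statistical mechanics of the minimal cost

### 2.1 Reduction to a fixed overlap

Let $\xi$ be a non-constant power series with non-negative coefficients and radius of convergence greater than one. For a continuous $L\ge0$ on $[0,1]$, define $K$ as before with $\xi$ in place of $\Phi$, and put
$$W_\xi[L]=\frac{\xi(0)}{K(0)}+\int_0^1\frac{\xi'}{K}.$$
Since $K$ is affine and increasing in $L$, the functional $W_\xi$ is convex and non-increasing.

**Proposition 2.1.** *Let $F_1,\dots,F_M$ be independent centred Gaussian fields on $S^{N-1}$ with covariance $\xi(\mathbf x\cdot\mathbf x')$, and let $H=\sum_kF_k^2$. Then, in probability,*
$$\frac1N\min H\to e(\xi):=\sup_{L\ \mathrm{admissible}}\Big\{\mu W_\xi[L]-\int_0^1\frac1L\Big\}.$$

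We use two standard estimates. First, $\sqrt{\min H}$ is a $\sqrt{\xi(1)}$-Lipschitz function of the Gaussian coefficients. It therefore suffices to prove convergence of the mean.

Second, the Lipschitz constant $\Lambda$ of $\mathbf x\mapsto\mathbf F(\mathbf x)=(F_k(\mathbf x))_k$ satisfies $\mathbb E\Lambda^2\le CN$. Indeed, the Gaussian process $\mathbf u\cdot D\mathbf F(\mathbf x)\mathbf u'$, indexed by three unit vectors, has canonical metric bounded by a multiple of the Euclidean one. The Sudakov–Fernique inequality and Gaussian concentration then give the bound.

Let $\mathcal Z=\int e^{-\beta H/2}d\mathbf x$, where $d\mathbf x$ is the uniform probability measure. Restricting the integral to a cap of radius $1/\beta$ around a minimiser gives, for $\beta\ge2$,
$$0\le-\mathbb E\log\mathcal Z-\frac\beta2\,\mathbb E\min H\le CN\log\beta.\tag7$$

Proposition 2.1 implies the convergence in Proposition 1. Write $\mathbf x=p\mathbf s+\sqrt{1-p^2}\,\mathbf y$ with $\mathbf y\perp\mathbf s$ a unit vector. The residuals $z_k-V_k(\mathbf x)$ are independent fields in $\mathbf y$, with covariance
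$$\xi_p(r)=\gamma+\Phi(1)-2\Phi(p)+\Phi\big(p^2+(1-p^2)r\big).$$
Its coefficients are non-negative. In particular $\xi_p(0)=A(p)\ge\gamma$, because a term $u^l$ of $\Phi$ contributes a multiple of $(1-p^l)^2$.

Substituting $q=p^2+(1-p^2)r$ and multiplying $L$ by $1-p^2$ gives $e(\xi_p)=\sup\mathcal E_p$. At $p=\pm1$ the limit is $\mu A(\pm1)$, by the law of large numbers. The Lipschitz estimate shows that the square root of the constrained minimum of $\mathcal H/N$ is Hölder-$\frac12$ in $p$, with a constant bounded in probability. So the convergence is uniform and the limit is continuous.

### 2.2 Adding equations

We add to the exponent of the Gibbs weight the perturbation $N^{1/3}\sum_{l\ge1}2^{-l}\omega_lh_l(\mathbf x)$. The $h_l$ are independent Gaussian fields with covariance $(\mathbf x\cdot\mathbf x')^l$, and the $\omega_l$ are independent and uniform on $[1,2]$. This changes $\mathbb E\log\mathcal Z$ by $O(N^{2/3})$.

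The next lemma applies in any dimension $n\in[\delta N,N]$. It also applies when the measure is extended by the cascade field of Section 2.3. Let $\langle\cdot\rangle$ be the Gibbs average and $R_{12}=\mathbf x^1\cdot\mathbf x^2$ the overlap of two samples. For fixed $M$ and $\omega$, put
$$\ell_{M,\omega}(q)=\int_q^1\mathbb E\langle\mathbf 1(R_{12}\le u)\rangle\,du=1-q-\mathbb E\langle(R_{12}-q)_+\rangle.$$

**Lemma 1.** *Fix $k\ge1$, $\tilde\beta>0$ and a covariance $\tilde\xi$. Let $\tilde F_1,\dots,\tilde F_k$ be new independent fields with this covariance. Then*
$$\mathbb E_\omega\left|\,\mathbb E\log\Big\langle e^{-\frac{\tilde\beta}2\sum_i\tilde F_i^2}\Big\rangle+\frac{k\tilde\beta}2W_{\tilde\xi}[\tilde\beta\ell_{M,\omega}]\right|\to0,$$
*uniformly over $\delta N\le n\le N$, $M\le CN$ and bounded cascade fields.*

The proof is in Appendix A. Adding one equation changes $\mathbb E\log\mathcal Z$ by at most $\beta\xi(1)/2$. We may therefore take $M$ to be Poisson and neglect the event $M>CN$.

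### 2.3 The lower bound on the cost

Fix $0\le q_0<\dots<q_r<1$ and $0=m_0<m_1<\dots<m_{r+1}=1$. Let $\zeta$ be the distribution function with jumps $m_{j+1}-m_j$ at $q_j$, and let $\ell(q)=\int_q^1\zeta$.

Let $(v_\alpha)$ be the Ruelle cascade with parameters $m_1,\dots,m_r$. Two labels sampled from it have common depth $\alpha\wedge\alpha'\ge j$ with probability $1-m_j$. For $a\in[0,\infty)^{r+1}$ put $\mathbf Y_\alpha=\sum_{j=0}^r\sqrt{a_j}\,\mathbf g_{\alpha|j}$, with independent standard Gaussian vectors attached to the vertices of the tree. Define
$$d_j=1-\sum_{i\ge j}(m_{i+1}-m_i)q_i,\qquad 2S=\int_0^{q_r}\frac{dq}{\ell(q)}+\log(1-q_r).$$
With a Poisson number of equations of mean $tN$, and with the perturbation included, set
$$\varphi(t,a)=\frac1N\,\mathbb E\log\sum_\alpha v_\alpha\int e^{-\beta H(\mathbf x)/2+\sqrt N\,\mathbf Y_\alpha\cdot\mathbf x}\,d\mathbf x-\frac12\sum_ja_jd_j.$$

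**Lemma 2.** *As $|a|\to\infty$, $\varphi(0,a)\to-\infty$ uniformly in large $N$. Moreover, $\sup_a\varphi(0,a)\le S+o(1)$.*

This is proved in Appendix B. Since $\varphi(t,a)\le\varphi(0,a)$ and $\varphi(t,0)\ge-\beta t\xi(1)/2$, the maximum $\varphi^*(t)=\max_a\varphi(t,a)$ is attained in a fixed bounded set for $t\le\mu$.

At a maximiser, $\partial_{a_j}\varphi\le0$. By Gaussian integration by parts this reads
$$\mathbb E\langle R_{12}\,\mathbf 1(\alpha^1\wedge\alpha^2\ge j)\rangle\ge1-d_j,$$
where the expectation now includes $M$ and $\omega$. Under $\mathbb E\langle\cdot\rangle$ the law of $\alpha^1\wedge\alpha^2$ is that of the original cascade. Given $q<q_r$, let $j$ be the first index with $q_j>q$. Then
$$\mathbb E\langle(R_{12}-q)_+\rangle\ge\mathbb E\langle(R_{12}-q)\mathbf 1(\alpha^1\wedge\alpha^2\ge j)\rangle\ge\sum_i(m_{i+1}-m_i)(q_i-q)_+.$$
For $q\ge q_r$ the inequality between the outer terms is trivial. Thus $\mathbb E\,\ell_{M,\omega}\le\ell$ on $[0,1]$.

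The function $\varphi^*$ is Lipschitz. Wherever it is differentiable, its derivative equals $\partial_t\varphi$ at a maximiser, which is the mean effect of one more equation. Lemma 1, together with the convexity and monotonicity of $W_\xi$, gives
$$(\varphi^*)'(t)=-\frac\beta2\,\mathbb E\,W_\xi[\beta\ell_{M,\omega}]+o(1)\le-\frac\beta2W_\xi[\beta\ell]+o(1),$$
uniformly in $t$. Integrating and using $\varphi(\mu,0)\le\varphi^*(\mu)$, we obtain
$$\limsup\frac1N\mathbb E\log\mathcal Z\le S-\frac{\beta\mu}2W_\xi[\beta\ell].\tag8$$

Now let $L$ be admissible and piecewise linear. For large $\beta$, take $\zeta=-L'/\beta$ below $q_r=1-L(1)/\beta$, and $\zeta=1$ from $q_r$ on. As $\beta\to\infty$, $\beta\ell\to L$ boundedly on $[0,1)$ and $2S/\beta\to\int1/L$. Such functions $L$ are uniformly dense among admissible ones. Hence (7) and (8) give $\liminf N^{-1}\mathbb E\min H\ge e(\xi)$.

### 2.4 The upper bound on the cost

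Consider the perturbed model in dimension $n$. For $\mathbf u\ne0$, let $\mathcal Z(\mathbf u)$ be the average of the Gibbs weight over the great sphere $\mathbf u^\perp$. If $\mathbf u$ is independent of the disorder, this has the law of the partition function in dimension $n-1$.

Under the Gibbs measure, the density of $\mathbf u\cdot\mathbf x$ at zero is $\kappa_n\mathcal Z(\mathbf u)/(|\mathbf u|\mathcal Z)$. Here $\kappa_n\sim\sqrt{n/2\pi}$ is the density at zero of one coordinate of a uniform point.

Take $\mathbf u=\mathbf u_1+\sqrt\varepsilon\,\mathbf u_2$, with $\mathbf u_1,\mathbf u_2$ independent standard Gaussian vectors. Averaging the density over $\mathbf u_2$ gives $(2\pi\varepsilon)^{-1/2}\langle e^{-(\mathbf u_1\cdot\mathbf x)^2/2\varepsilon}\rangle$. Also $\mathbb E\log(\kappa_n/|\mathbf u|)\to-\frac12\log(2\pi(1+\varepsilon))$. Jensen's inequality in $\mathbf u_2$ therefore yields
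$$\mathbb E\log\frac{\mathcal Z(\mathbf u)}{\mathcal Z}\le\mathbb E\log\big\langle e^{-(\mathbf u_1\cdot\mathbf x)^2/2\varepsilon}\big\rangle+\frac12\log\Big(1+\frac1\varepsilon\Big)+o(1).$$
By Lemma 1 with $\tilde\xi(q)=q$, the first term on the right is asymptotically $-\frac12\int_0^1(\varepsilon+\ell_{M,\omega})^{-1}$.

Let $\psi_n$ be the mean logarithm of the partition function in dimension $n$, with a Poisson number of equations of mean $\mu n$. Compare both $\psi_{n-1}$ and $\psi_n$ with the system of dimension $n$ that has the equations of $\psi_{n-1}$. The first comparison was just made. The second adds an independent Poisson number of equations of mean $\mu$, and is given by Lemma 1 and dominated convergence. Uniformly in $\delta N<n\le N$,
$$\psi_n-\psi_{n-1}\ge-\frac12\,\mathbb E\left[\beta\mu W_\xi[\beta\ell_{M,\omega}]-\int_0^1\frac{dq}{\varepsilon+\ell_{M,\omega}}\right]-\frac12\log\Big(1+\frac1\varepsilon\Big)-o(1).$$

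Choose $\varepsilon=\beta^{-2}$. The function $L=\beta(\varepsilon+\ell_{M,\omega})$ is admissible, and $W_\xi[\beta\ell_{M,\omega}]\le W_\xi[L]+\xi(1)\xi'(1)/\beta$. Consequently
$$\psi_n-\psi_{n-1}\ge-\frac\beta2e(\xi)-C\log\beta-o(1).$$
Sum over $n$, use $\psi_n\ge-\beta\mu n\xi(1)/2$ at $n=\lceil\delta N\rceil$, and let $N\to\infty$, then $\delta\to0$, then $\beta\to\infty$. By (7), $\limsup N^{-1}\mathbb E\min H\le e(\xi)$. This proves Proposition 2.1. ∎

## 3 Analysis of the variational problem

### 3.1 Concavity and optimality conditions

Every admissible function has the form
$$L(q)=L(1)+\int\big(1-\max(q,u)\big)\,\nu(du),\qquad w(q)=\nu([p^2,q]),$$
for a measure $\nu\ge0$ on $[p^2,1)$. Define
$$U(q)=\mu\left[\frac{A(p)}{K(p^2)^2}+\int_{p^2}^q\frac{\Phi'}{K^2}\right],\qquad g(q)=\int_{p^2}^q\frac1{L^2}-\Phi'(q)U(q),\qquad G(q)=\int_q^1g.$$

**Lemma 3.** *The functional $\mathcal E_p$ has exactly one maximiser. It is characterised by*
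$$g(1)=0,\qquad G\le0,\qquad G=0\ \text{on }\operatorname{supp}\nu.\tag9$$

*Proof.* Existence is shown in Appendix C. For admissible $L_0,L_1$, define $L_t$ by $1/L_t=(1-t)/L_0+t/L_1$. A weighted harmonic mean is concave and increasing in its arguments, so $L_t$ is admissible.

Write $K(q)=1+\int L\,d\pi_q$, where $\pi_q=\Phi'(q)\delta_q+\Phi''(u)\mathbf 1_{u>q}\,du$. By Cauchy–Schwarz,
$$\frac1{K(q)}=\min\left\{\phi_0^2+\int\frac{\phi^2}{L}\,d\pi_q\ :\ \phi_0+\int\phi\,d\pi_q=1\right\},$$
with unique minimiser $\phi_0=1/K(q)$, $\phi=L/K(q)$. So $1/K(q)$ is a minimum of affine functions of $1/L$, and is concave along $L_t$.

If it is affine along $L_t$, the minimiser at $t=\frac12$ is also the minimiser at both ends. Since $\pi_q$ has an atom at $q>0$, this forces $L_0(q)=L_1(q)$. The last term of (1) is affine in $t$. Thus $\mathcal E_p[L_t]$ is concave, and is not affine unless $L_0=L_1$. This gives uniqueness.

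Differentiating (1) and exchanging integrals gives the first variation
$$D[\delta L]=\delta L(p^2)g(p^2)+\int\delta L\,g'=\delta L(1)g(1)-\int\delta L'\,g.$$
In particular $D[1]=g(1)$ and $D[1-\max(\cdot,u)]=G(u)$. The directions $\pm1$, $1-\max(\cdot,u)$ and $\pm L$ show that (9) is necessary.

Conversely, (9) gives $D[\tilde L-L]\le0$ for every admissible $\tilde L$. The derivative of $\mathcal E_p[L_t]$ at $L_0=L$ is then non-positive, and concavity shows that $L$ is the maximiser. ∎

The function $g$ is $C^1$. By (9), at every zero $q>p^2$ of $G$, including $q=1$,
$$g(q)=0,\qquad g'(q)\ge0.\tag{10}$$

### 3.2 The equation for the overlap

Appendix C also shows that $E$ is $C^1$ on $(-1,1)$. Let $0<p<1$, or let $p=0$ and $\Phi'(0)>0$. Then $g(p^2)<0$, so $G<0$ near $p^2$. Hence
$$q_0:=\min(\operatorname{supp}\nu\cup\{1\})>p^2.$$
On $[p^2,q_0]$ the functions $L=L_p$ and $K$ take constant values, denoted from now on by $L_0$ and $K_0$. We extend them as constants to $[0,p^2]$, and write $\theta=K/L$ and $\theta_0=K_0/L_0$.

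For $p'^2\le q_0$ we have $\mathcal E_{p'}[L]=\text{const}+p'^2/L_0-2\mu\Phi(p')/K_0$. This function touches $E$ from below at $p'=p$, so
$$E'(p)=\frac2{K_0}\big(p\theta_0-\mu\Phi'(p)\big).\tag{11}$$

We can now finish the proof of Proposition 1. If $\Phi'(0)>0$, then $E'(0)<0$. For $p>0$ we have $A(-p)\ge A(p)$, so $E(-p)\ge E(p)$, strictly unless $\Phi$ is even. Finally, with $\varepsilon=1-p^2$ and $p\uparrow1$,
$$\mathcal E_p[L]\le\frac{\mu\gamma}{1+L(p^2)\Phi'(p^2)}-\frac\varepsilon{L(p^2)}+O(\varepsilon)$$
uniformly in $L$. Separating the cases $L(p^2)\le\sqrt\varepsilon$ and $L(p^2)>\sqrt\varepsilon$ gives $E(p)\le\mu\gamma-c\sqrt\varepsilon+O(\varepsilon)$ with $c>0$. Since $E(1)=\mu\gamma$, the points $\pm1$ are not minimisers. ∎

On $[p^2,q_0]$,
$$K_0^2\,g(q)=\theta_0^2(q-p^2)-\mu\Phi'(q)\big(\gamma+\Phi(1)-2\Phi(p)+\Phi(q)\big).\tag{12}$$
When $\theta_0=\mu\Phi'(p)/p$, the right side equals $\mu\Phi'(q)(\Gamma(p,q)-\gamma)$. By (10) and (11), every critical point $p\in(0,1)$ of $E$ therefore satisfies
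$$\Gamma(p,q_0)=\gamma,\qquad\partial_q\Gamma(p,q_0)\ge0,\tag{13}$$
and $\partial_q\Gamma(p,q_0)$ has the sign of $g'(q_0)$.

### 3.3 The linear-quadratic family and the replica-symmetric solution

From here on, $\Phi'(u)=c_1+c_2u$. Since $K'=-w\Phi'$, we have $\theta'=w(K-L\Phi')/L^2\ge0$.

**Lemma 4.** *A critical point $p_*\in(0,1)$ of $E$ is the unique minimiser of $E$ on $[0,1]$.*

*Proof.* Let $L=L_{p_*}$ and $J(p)=\mathcal E_p[L]\le E(p)$. For almost every $p\in(0,1)$,
$$J'(p)=\frac{2\big(p\,\theta(p^2)-\mu\Phi'(p)\big)}{K(p^2)}+\frac{2\mu pA(p)\,w(p^2)\Phi'(p^2)}{K(p^2)^2}.$$
By (11), $p\theta_0-\mu\Phi'(p)=\mu c_1(p/p_*-1)$. Hence $J'\le0$ below $p_*$ and $J'\ge0$ above it. The inequalities are strict if $c_1>0$ or $p^2>q_0$.

In the remaining case $c_1=0$ and $p^2\le q_0$, the value of $g(1)$ computed at overlap $p$ with the same $L$ is $\mu(1-\mu)c_2^2(p^2-p_*^2)/K_0^2$. It is non-zero for $p\ne p_*$, so $E(p)>J(p)$ by Lemma 3.

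Thus $E(p)>E(p_*)$ for all other $p\in[0,1)$. We already know that $1$ is not a minimiser. ∎

So $E$ has a unique minimiser $p_\infty$ on $[0,1]$, and the convergence in Proposition 2 follows from Proposition 1. Next,
$$\partial_q\Gamma=\mu\frac{\Phi'(p)^2}{p^2}\frac{\Phi'(p^2)}{\Phi'(q)^2}-\Phi'(q).$$
This is positive at $q=p^2$. It is strictly decreasing in $q$ if $c_2>0$, and constant if $c_2=0$. Thus $\Gamma(p,\cdot)$ has a unique maximiser, which is $1$ when $c_2=0$.

The ratio $\Phi'(p)/p$ is non-increasing and at least $\Phi'(1)$. Therefore
$$\partial_p\Gamma\le2\Phi'(p)\left(1-\frac{\mu\Phi'(p)}{p\,\Phi'(q)}\right)<0.$$
It follows that $\Gamma_*$ decreases strictly to $\Gamma_*(1)=0$. Its limit at $0$ is $+\infty$ if $c_1>0$, and $c_2(\mu-\frac12)$ if $c_1=0$.

If $p_\infty>0$, then (13) gives $\gamma\le\Gamma_*(p_\infty)$. Hence $p_\infty\le p_F$, and
$$p_\infty=p_F\iff q_0=1\ \text{ or }\ g'(q_0)=0.\tag{14}$$
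This proves Proposition 2(a), except for positivity when $c_1=0$, which is proved in Section 3.5.

Suppose $q_F=1$. Take $p=p_F$ and the constant $L$ defined by $1/L+\Phi'(1)=\mu\Phi'(p)/p$. By (12), $g$ has the sign of $\Gamma(p,q)-\gamma$, which is non-positive and vanishes at $q=1$. So (9) holds, and (11) gives $E'(p)=0$. Lemma 4 now proves Proposition 2(b).

### 3.4 Solutions with broken replica symmetry

Let $c_2>0$, and let $L$ be any admissible function with $q_0<1$, so that $w>0$ on $(q_0,1)$. On this interval define
$$y=\frac{\Phi'}{\theta},\qquad\eta=\frac{w\,\Phi'^2}{c_2K},\qquad z=\frac{2\eta}{3+2\eta},\qquad\sigma=\log\frac z{\mu y^3}.$$
The function $g'$ is locally Lipschitz, with right derivative
$$g''=\frac{2w}{L^3}-\frac{3\mu c_2\Phi'}{K^2}-\frac{2\mu w\Phi'^3}{K^3}=\frac{c_2\Phi'(3+2\eta)}{K^2y^3}\,(z-\mu y^3).\tag{15}$$
So $g''$ has the sign of $\sigma$. The key fact is that $z$ is strictly increasing, because $w$ is non-decreasing, $\Phi'$ is increasing and $K$ is decreasing.

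**Lemma 5.** *(i) Suppose $w$ is constant on $[t_1,t_2]\subset(q_0,1)$ and $\sigma(t_1)<0<\sigma(t_2)$. Then there is $t\in(t_1,t_2)$ with $y(t)>y_*$ and $\sigma>0$ on $(t,1)$.*

*(ii) If $\sigma(q_0+)\ge0$ and $y(q_0)\ge y_*$, then $\sigma>0$ on $(q_0,1)$.*

*Proof.* In the variable $\tau=\log\Phi'$,
$$d\log K=-\eta\,d\tau,\qquad d\log L=-\frac\eta y\,d\tau,\qquad d\log\eta\ge(2+\eta)\,d\tau.$$
The last relation is an inequality between measures, with equality where $w$ is constant. It follows that $d\log y=(1+\eta-\eta/y)\,d\tau$ and $d\log z\ge(2-z/2)\,d\tau$. Substituting $3\eta=9z/(2(1-z))$ and $1/y=(\mu/z)^{1/3}e^{\sigma/3}$ gives
$$d\sigma\ge\left[3\eta\Big(\frac\mu z\Big)^{1/3}\big(e^{\sigma/3}-1\big)-\frac{\Pi(z)}{2(1-z)}\right]d\tau,\qquad\Pi(z)=2+8z-z^2-9\mu^{1/3}z^{2/3},\tag{16}$$
again with equality where $w$ is constant.

The derivative of $z^{-2/3}\Pi(z)$ is $-\frac43z^{-5/3}(1-z)^2$, and $\Pi(0)>0>\Pi(1)$. So $\Pi$ changes sign exactly once in $(0,1)$, at a point $z_*$. Since $\Pi(\mu y^3)$ is the polynomial (5), $z_*=\mu y_*^3$.

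The first term in the bracket is $\sigma$ times a locally bounded function, and is removed by a positive integrating factor. The product of $\sigma$ with this factor is strictly increasing where $z>z_*$. It is strictly decreasing where $z<z_*$ and $w$ is constant.

For (i), let $t$ be the first zero of $\sigma$ after $t_1$. The second property and the monotonicity of $z$ force $z(t)>z_*$, that is, $y(t)>y_*$. The first property then gives $\sigma>0$ on $(t,1)$.

For (ii), $z(q_0+)\ge\mu y(q_0)^3\ge z_*$, so the first property applies on all of $(q_0,1)$. ∎

**Proof of Proposition 2(c).** The argument applies to $L_p$ for every $p\in(0,1)$. Call a component $(a,a')$ of $\{G<0\}\cap(q_0,1)$ a *gap*. On a gap $w$ is constant, and $g(a)=g(a')=0$ by (10).

Since $G$ first falls and then returns to zero, $g$ takes a positive value and later a negative value. So $g'$ takes the signs $+,-,+$ in this order, and $g''$ takes the signs $-,+$. By Lemma 5(i), the gap contains a point $t$ such that
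$$y(t)>y_*\quad\text{and}\quad g\text{ is strictly convex on }[t,1].\tag{17}$$
If $a'<1$, then (10) at $a'$ and strict convexity give $g(1)>0$, contrary to (9). Hence there is at most one gap, and it has the form $(q_1,1)$. Put $q_1=1$ if there is none.

On $[q_0,q_1]$ we have $g=0$, so (15) gives
$$w=\frac{3\mu c_2\Phi'K}{2(\theta^3-\mu\Phi'^3)}\qquad\text{on }[q_0,q_1).$$
This function is continuous. It cannot be constant on a subinterval, since (16) with $\sigma=0$ would then force $z\equiv z_*$. ∎

If $q_1>q_0$, then $g'(q_0)=0$. So $q_0<1$ and $g'(q_0)>0$ together imply that $w$ is a positive constant $\lambda L_0$ on $[q_0,1)$. For any $L$ of this form, $L=L_0\hat L$ and $K=L_0\hat K$ on $[q_0,1]$. If also $g(q_0)=0$, integration gives
$$g(q)=L_0^{-2}(q-q_0)f(q),\tag{18}$$
with $f$ as in (3). This identity holds for any value of $\theta_0$.

**Proof of Proposition 2(d).** If $p_\infty<p_F$, then $p_\infty>0$ by part (a), and (14) gives $q_0<1$ and $g'(q_0)>0$. By (9), (13) and (18), the triple $(p_\infty,q_0,\lambda)$ solves the one-step system.

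Conversely, take a solution of that system. Then
$$\hat K(1)-\hat L(1)\Phi'(1)\ge\theta_0-\Phi'(1)>0.$$
Let $L_0$ be the reciprocal of the left side. Put $L=L_0$ below $q_0$ and $L=L_0\hat L$ above it. Then $K=L_0\hat K$ above $q_0$, and (4), (12) and (18) give
$$g(q_0)=g(1)=G(q_0)=0,\qquad g'(q_0)>0.$$

It remains to check $G\le0$. Below $q_0$, concavity of $\Gamma(p,\cdot)$ gives $g\le0$, hence $G\le0$. If $G$ were positive somewhere in $(q_0,1)$, then $g$ would take the signs $+,-,+$ between its zeros $q_0$ and $1$. Then $g''$ would take the signs $-,+,-$, which Lemma 5(i) forbids.

So $L=L_p$ by Lemma 3, and $p=p_\infty$ by (11) and Lemma 4. Uniqueness of $L_p$ gives uniqueness of the solution, and (14) gives $p_\infty<p_F$. ∎

**Proof of Proposition 2(e).** If $p_\infty<p_F$, there is a gap. The functions $\theta$ and $X$ are non-decreasing, so (17) gives
$$y_*<y(t)\le\Phi'(1)/\theta_0=X(p_\infty)\le X(p_F).$$
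This proves the first assertion.

Now suppose $p_\infty=p_F$. Then $q_0=q_F<1$ and $g(q_0)=g'(q_0)=G(q_0)=0$. Since $G\le0$, we must have $\sigma(q_0+)\ge0$. Also $y(q_0)=X(p_F)\Phi'(q_F)/\Phi'(1)$. If this were at least $y_*$, Lemma 5(ii) would make $g$ strictly convex on $[q_0,1]$, and so $g(1)>0$. This contradiction proves the second assertion. ∎

The Corollary follows. If $X(p_1)\le y_*$, then (b) and the first part of (e) cover every $\gamma$ with $p_F>0$, and (a) covers the rest. If $X(p_1)>y_*$, let $p_F$ approach $p_1$ within the set where $q_F<1$. Then $q_F\to1$, and the second part of (e) applies.

### 3.5 Purely quadratic encryption

By scaling, take $c_1=0$ and $c_2=1$. Then
$$\Gamma(p,q)=\mu\Big(1-\frac{p^2}q\Big)-\frac12+p^2-\frac{q^2}2,\qquad\partial_q\Gamma=\frac{\mu p^2}{q^2}-q,$$
which gives (6). For any $p\in(0,1)$, (10) and (12) yield
$$K_0^2g'(q_0)=\theta_0^2-\mu\Big(\gamma+\frac12-p^2+\frac32q_0^2\Big)=\frac{\theta_0^2p^2}{q_0}-\mu q_0^2\ \ge0.\tag{19}$$

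**Lemma 6.** *There is $q_\mu>0$, depending only on $\mu$, with the following property. If $p\in(0,1)$ and $L_p$ has $\theta_0\ge\mu$ and $q_0<q_\mu$, then $g'(q_0)=0$.*

*Proof.* Otherwise (18) holds, with $f=1/\hat L-\text{const}-B$ and $B(q)=\mu q(q+q_0)/(2\theta_0\hat K(q))$. By (10), $f(q_0)\ge0=f(1)$ and $f'(1)\ge0$. Put $T=1/\hat L(1)>1$, so that $\lambda T=(T-1)/(1-q_0)$. The two conditions imply
$$T-1\le B(1),\qquad\frac{T(T-1)}{1-q_0}\ge B'(1)\ge\frac{2+q_0}{1+q_0}\,B(1).$$
Also $\lambda(1-q_0)<1$ gives $\hat K(1)\ge\mu-(1+q_0)/2$. Combining these bounds,
$$\frac{(1-q_0)(2+q_0)}{1+q_0}-1\le T-1\le B(1)\le\frac{1+q_0}{2\mu-1-q_0}.$$
As $q_0\to0$ the left side tends to $1$ and the right side to $1/(2\mu-1)<1$. So $q_0$ is bounded below. ∎

**Proof of Proposition 3.** For $\gamma\ge\gamma_c$ we have $p_\infty\le p_F=0$.

Let $\gamma<\gamma_c$, and suppose that $0$ minimises $E$. Then there are $p_k\downarrow0$ with $E'(p_k)\ge0$, so that $\theta_0\ge\mu$ by (11). By Appendix C, $\theta_0$ stays bounded along this sequence. Hence $q_0\to0$ by (19). Lemma 6 and (19) now give
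$$\theta_0^2\to\mu\big(\gamma+\tfrac12\big)<\mu^2,$$
a contradiction. So $p_\infty>0$, which also completes Proposition 2(a).

At $p=p_\infty$ we have $\theta_0=\mu$, so (19) gives $q_0^3\le\mu p_\infty^2\le\mu p_F^2$. This tends to zero as $\gamma\uparrow\gamma_c$. Lemma 6 and (14) then give $p_\infty=p_F$ near $\gamma_c$. By (6), $q_F^2\sim\frac23(\gamma_c-\gamma)$, which proves (a).

For (b) and (c), note that $X\equiv1/\mu$. At $y=1/\mu$ the polynomial (5) equals
$$\mu^{-4}(\mu-1)(2\mu-1)(\mu^2-3\mu-1).$$
Thus $1/\mu\le y_*$ exactly when $\mu\ge\mu_*$, and (b) follows from the Corollary.

If $\mu<\mu_*$, Proposition 2(e) gives $p_\infty<p_F$ for $\mu y_*\le q_F<1$. In (6), $\gamma$ is strictly decreasing in $q_F\in(0,1]$, so this range is the interval stated in (c). ∎

## Appendix A: Proof of Lemma 1

We use the following known facts.

**Cascades** ([11, Chapter 2]; see also the marked cascade lemma of [7]). Let $X_r(\alpha)$ depend on independent marks along the path to $\alpha$. Define $X_{j-1}=m_j^{-1}\log\mathbb E_je^{m_jX_j}$, where $\mathbb E_j$ integrates the mark at depth $j$, and assume these are finite. Conditionally on the data at the root, $\log\sum_\alpha v_\alpha e^{X_r(\alpha)}$ has mean $X_0$ and variance bounded in terms of the $m_j$ alone. Reweighting by $e^{X_r}$ preserves the averaged law of $\alpha^1\wedge\alpha^2$.

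**Perturbation** ([11, Theorem 3.2]). Suppose the perturbation has strength $s\to\infty$, and $\mathbb E|\log\mathcal Z-\mathbb E\log\mathcal Z|=o(s^2)$ uniformly in $\omega_l\in[0,3]$. Then the Ghirlanda–Guerra identities for the overlaps hold asymptotically, on average over $\omega$. The proof uses only that configurations have unit norm.

**Ultrametricity** ([12] and [11, Chapter 2]). A limiting overlap array satisfying these identities has non-negative entries. Its law is determined by the law of $R_{12}$ and depends continuously on it. When that law has finite support, the off-diagonal array is generated by a cascade.

In our models $\operatorname{Var}\log\mathcal Z=O(N)$ at fixed $M$. Removing equation $k$ changes $\log\mathcal Z$ by at most $\frac\beta2\langle F_k^2\rangle$, where the average is in the system without that equation. This quantity has bounded second moment. The Efron–Stein inequality therefore bounds the contribution of the equations by $O(M)$. The Gaussian Poincaré inequality bounds that of the root field and the perturbation by $O(N)$, and the rest of the cascade contributes $O(1)$. Since $\sqrt N=o(N^{2/3})$, the perturbation theorem applies along any sequence of the allowed models.

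Suppose Lemma 1 failed. We could then choose models and values of $\omega$ along which the identities hold asymptotically, the overlap array converges in law, and the discrepancy stays bounded away from zero.

Put $T=\langle e^{-\frac{\tilde\beta}2\sum\tilde F_i^2}\rangle$ and expand $\log T=-\sum_{j\ge1}(1-T)^j/j$. Each $\mathbb E(1-T)^j$ is the expectation of a bounded continuous function of the overlaps of $j$ samples. The tail after $J$ terms is at most $(1-T)^J|\log T|$ in modulus. Its mean tends to zero uniformly as $J\to\infty$, because $\mathbb E\log^2T$ is bounded by Jensen's inequality.

So $\mathbb E\log T$ is continuous in the law of the array, as is $W_{\tilde\xi}[\tilde\beta\ell]$. It suffices to compare the two for a finite cascade.

There, each $\tilde F_i$ is a tree field with covariance $\tilde\xi(q_{\alpha\wedge\alpha'})$ plus an independent variable of variance $\tilde\xi(1)-\tilde\xi(q_r)$. The latter is integrated at the leaf. For a standard Gaussian variable $\mathsf g$,
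$$\frac1m\log\mathbb E\exp\left(-\frac{m\tilde\beta(u+\sqrt a\,\mathsf g)^2}{2K}\right)=-\frac{\tilde\beta u^2}{2(K+m\tilde\beta a)}-\frac1{2m}\log\frac{K+m\tilde\beta a}K.$$
Start with $K=1$ and $m=1$, and iterate towards the root. The successive values of $K$ are those of
$$K(q)=1+\tilde\beta\int_q^1\zeta\tilde\xi',$$
which is the function $K$ associated with $L=\tilde\beta\ell$.

The logarithmic terms add up to $-\frac{\tilde\beta}2\int_{q_0}^1\tilde\xi'/K$. The average at the root contributes $-\tilde\beta\tilde\xi(q_0)/(2K(q_0))$. Their sum is $-\frac{\tilde\beta}2W_{\tilde\xi}[\tilde\beta\ell]$, and the $k$ fields contribute additively. This contradicts the assumed discrepancy. ∎

## Appendix B: Proof of Lemma 2

By Jensen's inequality, the perturbation adds at most $o(1)$ to $\varphi(0,a)$, uniformly in $a$. Put $\chi(u)=u-1-\log u\ge0$. Choose $\rho_0\ge1$ and set $\rho_j=\rho_{j-1}+m_ja_j$.

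The average of $e^{\mathbf Y\cdot\mathbf u}$ over a sphere increases with its radius. Comparing with a Gaussian vector of covariance $\rho_r^{-1}I$ gives
$$\int e^{\sqrt N\,\mathbf Y\cdot\mathbf x}d\mathbf x\le\frac{e^{|\mathbf Y|^2/2\rho_r}}{\mathbb P(\mathsf C\ge\rho_rN)},$$
where $\mathsf C$ is chi-squared with $N$ degrees of freedom. Rescaling its density shows that the denominator is at least $e^{-N\chi(\rho_r)/2-\rho_r/2}\,\mathbb P(N\le\mathsf C\le N+1)$. The last probability is of order $N^{-1/2}$.

The cascade recursion sends $|\mathbf Y|^2/2\rho_j$ to $|\mathbf Y|^2/2\rho_{j-1}+\frac N{2m_j}\log(\rho_j/\rho_{j-1})$. Therefore $2\varphi(0,a)\le\Xi+\rho_r/N+o(1)$, where
$$\Xi=\chi(\rho_r)+\sum_{j=1}^r\frac1{m_j}\log\frac{\rho_j}{\rho_{j-1}}+\frac{a_0}{\rho_0}-\sum_{j=0}^ra_jd_j.$$

With $\rho_0=1+\sqrt{a_0}$ we get $\Xi\le-\sum_ja_j(d_j-m_j)+O(1+\sqrt{|a|})$. Since $d_j-m_j\ge(1-m_r)(1-q_r)>0$, the first assertion follows.

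For the second we may now assume $a$ bounded. Write $\ell_j=\ell(q_j)$ and $u_j=\rho_j\ell_j$, and choose $\rho_0=1/\ell_0\ge1$, so that $u_0=1$. We have $d_0=\ell_0$, and for $j\ge1$,
$$\frac{d_j}{m_j}=q_j+\frac{\ell_j}{m_j}=q_{j-1}+\frac{\ell_{j-1}}{m_j}.$$
Hence
$$\sum_{j\ge1}a_jd_j=\rho_rq_r-\rho_0q_0+\sum_{j\ge1}\frac{u_j-u_{j-1}}{m_j},\qquad 2S=\frac{q_0}{\ell_0}+\sum_{j\ge1}\frac1{m_j}\log\frac{\ell_{j-1}}{\ell_j}+\log\ell_r.$$
Using $\ell_r=1-q_r$, we conclude that
$$\Xi-2S=\chi(u_r)-\sum_{j=1}^r\frac{\chi(u_j)-\chi(u_{j-1})}{m_j}=\sum_{j=1}^r\chi(u_j)\Big(\frac1{m_{j+1}}-\frac1{m_j}\Big)\le0.\qquad∎$$

## Appendix C: Existence and continuity of the maximiser

In this appendix $E(p)$ denotes $\sup\mathcal E_p$, which is continuous by Section 2.1.

First, $E(p)>0$. Take $L(q)=\Lambda(\delta+1-q)$, for which $K\le1+\Phi'(1)L$. Then
$$\liminf_{\Lambda\to\infty}\Lambda\,\mathcal E_p[L]\ge\int_{p^2}^1\Big(\frac{\mu\Phi'(q)}{\Phi'(1)}-1\Big)\frac{dq}{\delta+1-q}.$$
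The right side is positive for small $\delta$, because $\mu>1$.

Now use the variable $r\in[0,1]$ of Section 2.1. Let $p_k\to p\in(-1,1)$, and let $L_k$ be admissible with
$$\mu W_{\xi_{p_k}}[L_k]-\int1/L_k\to E(p).$$
Concavity gives $L_k(r)\ge(1-r)L_k(0)$. If $L_k(0)$ were unbounded, $W_{\xi_{p_k}}[L_k]$ would tend to zero along a subsequence, contradicting $E(p)>0$. The integrals $\int1/L_k$ are also bounded.

By Helly's theorem, a subsequence converges boundedly and pointwise on $[0,1)$ to a concave non-increasing function $L$. By Fatou's lemma, $\int1/L<\infty$ and the value of the functional at $L$ is at least $E(p)$.

Suppose $L(1-)=0$. Then $L$ is not linear near $1$, since $\int1/L<\infty$. Replace it on $[1-\delta,1]$ by its tangent at $1-\delta$, obtaining an admissible $\tilde L\ge L$. The term $\mu W$ decreases by at most $C\int(\tilde L-L)$. The term $-\int1/L$ increases by at least $L(1-\delta)^{-2}\int(\tilde L-L)$. For small $\delta$ the value at $\tilde L$ exceeds $E(p)$, which is impossible. So $L$ is admissible and is a maximiser.

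Taking $p_k=p$ proves existence. Uniqueness, proved in Lemma 3, then shows that the maximisers at $p_k$ converge to the maximiser at $p$, boundedly and pointwise on $[0,1)$. In particular $\theta_0$ is locally bounded in $p$.

Finally, $E(p')-E(p)$ lies between the increments of the functional with $L$ frozen at the two maximisers. The derivative $\partial_pW_{\xi_p}[L]$ is continuous under the convergence just described. Hence $E$ is $C^1$ on $(-1,1)$. ∎
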